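\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Focusing NLS with non-radial Hardy potentials]{Uniqueness and nondegeneracy of ground state for focusing NLS with non-radial Hardy potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
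We study the ground state equation of the focusing nonlinear Schr\"odinger equation with an inverse square potential which need not be radial and may be singular along subspaces. For potentials that are even in each variable and have nonnegative mixed second derivatives in the positive orthant, we prove that the positive solution is unique and nondegenerate. This holds for all energy-subcritical powers and all couplings up to and including the critical one, and no symmetry or minimality is assumed of the solution. As a consequence, we classify the optimizers of the corresponding Hardy-Gagliardo-Nirenberg inequalities. We also show that uniqueness can fail if the condition on the mixed derivatives is weakened to monotonicity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the standing waves $e^{it}Q(x)$ of the focusing nonlinear Schr\"odinger (NLS) equation
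$$
i\partial_t u=(-\Delta-P(x))u-|u|^{p-2}u,\qquad x\in\R^d .
$$
Throughout,
$$
d\ge3,\qquad 2<p<2^*=\frac{2d}{d-2},
$$
and $P\ge0$ is a function, homogeneous of degree $-2$, for which Hardy's inequality holds:
\begin{equation}\label{eq:Hardy}
h[u]:=\int_{\R^d}\big(|\nabla u|^2-P|u|^2\big)\,dx\ge0,\qquad\forall u\in H^1(\R^d).
\end{equation}
The model case is $P=c|x|^{-2}$ with $0\le c\le c_*=(d-2)^2/4$. We ask whether the positive profile $Q$ is unique.

For $P=0$ this was settled by Coffman \cite{Cof}, McLeod-Serrin \cite{McLSer} and Kwong \cite{Kwo}. For the model potential with $0<c\le c_*$, Mukherjee-Nam-Nguyen \cite[Theorem 1 and Section 6]{MNN} proved that there is exactly one positive radial solution, using a Pohozaev identity of Shioji-Watanabe \cite{ShiWat}. Yang-Zeng-Zhang \cite{YZZ} gave another proof below the critical coupling. Recently, Liu-Sun-Zou \cite{LSZ} obtained the uniqueness and radial nondegeneracy of radial solutions with any given number of nodes for $c<c_*$. Guo-Wu-Zhang \cite{GWZ}, building on Frank-Lenzmann-Silvestre \cite{FLS}, treated the solutions of Morse index one of the fractional equation, up to the critical coupling.

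In all these works the potential is radial, and the proofs rest on shooting or on oscillation theory in the variable $|x|$. Many natural Hardy potentials are not radial. Examples are the cylindrical potential $c|y|^{-2}$, $x=(y,z)\in\R^k\times\R^{d-k}$, of the Hardy-Sobolev-Maz'ya inequality, and the anisotropic potentials $a(x/|x|)|x|^{-2}$ considered by Terracini \cite{Ter} and Hoffmann-Ostenhof--Laptev \cite{HofLap}. The conformally invariant Hardy-Sobolev-Maz'ya equation has a hidden hyperbolic symmetry which still reduces it to an ODE, see Mancini-Sandeep \cite{ManSan}. The mass term of the NLS destroys this symmetry, and we are not aware of a uniqueness theorem for the NLS with a non-radial Hardy potential.

In the present paper we extend the theorem of \cite{MNN} to a class of non-radial potentials, keeping the full range of powers and the critical coupling. We treat all positive solutions in the energy space, and we determine the kernel of the linearized operator. The proof uses neither an ODE nor any earlier uniqueness theorem.

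\section{Main results}

\subsection{Hardy potentials}

For $I\subset\{1,\dots,d\}$ we write $x_I=(x_i)_{i\in I}\in\R^I$.

\begin{definition}[Hardy potentials]
A \emph{Hardy potential} is a function
$$
P(x)=\sum_{|I|\ge3}P_I(x_I)
$$
which satisfies \eqref{eq:Hardy}, where each $P_I\ge0$ is smooth on $\R^I\setminus\{0\}$ and homogeneous of degree $-2$.
\end{definition}

Such a potential is smooth outside the set $\Sigma$ of points with at least three vanishing coordinates, and $C_c^\infty(\R^d\setminus\Sigma)$ is dense in $H^1(\R^d)$. Let $H\ge0$ be the Friedrichs extension of $-\Delta-P$ from $C_c^\infty(\R^d\setminus\Sigma)$. Its form domain $\cQ$ carries the norm
$$
\|u\|_\cQ^2=h[u]+\|u\|_{L^2}^2
$$
and contains $H^1(\R^d)$ as a dense subspace. We allow the constant in \eqref{eq:Hardy} to be optimal, so $\cQ$ may be larger than $H^1(\R^d)$.

Let $\bO=(0,\infty)^d$. We call a function \emph{even} if it is even in each variable, and \emph{decreasing} if it is nonincreasing in each variable on $\bO$. Our structural assumption is
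\begin{equation}\label{eq:S}
P\text{ is even, and }\ \partial_i\partial_jP\ge0\ \text{ in }\bO\ \text{ for all }i\ne j. \tag{S}
\end{equation}
It implies that $P$ is decreasing, because $\partial_iP$ increases to $0$ when the other coordinates tend to $+\infty$.

If $A=\operatorname{diag}(a_1,\dots,a_d)\ge0$, then $\partial_i\partial_j\langle x,Ax\rangle^{-1}=8a_ia_jx_ix_j\langle x,Ax\rangle^{-3}$ for $i\ne j$. Hence the following Hardy potentials satisfy \eqref{eq:S}.
\begin{itemize}
\item The radial potential $c|x|^{-2}$, for $0\le c\le c_*$.
\item The cylindrical potential $c|y|^{-2}$, $y\in\R^k$, for $k\ge3$ and $0\le c\le(k-2)^2/4$.
\item After a rotation, $c\langle x,Ax\rangle^{-1}$ for any matrix $A\ge0$ of rank at least $3$ and any $c\ge0$ up to and including the best constant. For $A>0$ this is equivalent to the operator $-\operatorname{div}(A\nabla)-c|x|^{-2}$ with anisotropic dispersion. In general this problem has no continuous spatial symmetry.
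\item Any finite sum of such potentials with diagonal matrices, as long as \eqref{eq:Hardy} holds.
\end{itemize}

\subsection{Ground state problem}

By a \emph{positive solution} we mean a function $0\le Q\in\cQ\setminus\{0\}$ such that
\begin{equation}\label{eq:GS}
HQ+Q=Q^{p-1}\quad\text{in }\cQ^*.
\end{equation}
This makes sense since $\cQ\subset L^p$ by Lemma \ref{lem:embedding} below. Let $F=\{i:\partial_iP\equiv0\}$. The equation is invariant under translations by vectors of the coordinate subspace $\R^F\subset\R^d$.

\begin{theorem}[Uniqueness and nondegeneracy of the ground state]\label{thm:main}
Let $d\ge3$ and $2<p<2^*$, and let $P$ be a Hardy potential satisfying \eqref{eq:S}. Then \eqref{eq:GS} has an even, decreasing, positive solution $Q$ with the following properties.
\begin{itemize}
\item[(i)] {\em (Uniqueness).} Every positive solution equals $Q(\cdot-a)$ for some $a\in\R^F$.
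\item[(ii)] {\em (Nondegeneracy).} The operator $L=H+1-(p-1)Q^{p-2}$ on $L^2(\R^d)$ has exactly one negative eigenvalue, counted with multiplicity, and
$$\ker L=\operatorname{span}\{\partial_iQ: i\in F\}.$$
\end{itemize}
In particular, if $P$ depends on all variables, then $Q$ is the only positive solution and $L$ is invertible.
\end{theorem}

For $P=c_*|x|^{-2}$ the solution is radial by uniqueness, and we recover \cite[Theorem 1]{MNN}. The sharp inequality of \cite[Theorem 2]{MNN} extends as well.

\begin{theorem}[Hardy-Gagliardo-Nirenberg inequality]\label{thm:HGN}
Under the assumptions of Theorem \ref{thm:main}, put $\theta=d/2-d/p$. The best constant in
\begin{equation}\label{eq:HGN}
\|\sqrt Hu\|_{L^2}^\theta\|u\|_{L^2}^{1-\theta}\ge C_{\rm HGN}\|u\|_{L^p},\qquad u\in\cQ,
\end{equation}
is
$$
C_{\rm HGN}=\|Q\|_{L^2}^{\frac{p-2}p}(1-\theta)^{\frac1p}\Big(\frac\theta{1-\theta}\Big)^{\frac\theta2}.
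$$
Equality holds if and only if $u(x)=zQ(\lambda x-a)$ with $z\in\mathbb C$, $\lambda>0$ and $a\in\R^F$.
\end{theorem}

One might hope for uniqueness for every Hardy potential, or at least for every even and decreasing one, since this is all that the moving plane method requires. That is false.

\begin{theorem}[Non-uniqueness for monotone potentials]\label{thm:counter}
For every sufficiently large even $d$ there is an even, decreasing Hardy potential, smooth and positive on $\R^d\setminus\{0\}$, with the following property. For all $2+4/d\le p<2^*$, equation \eqref{eq:GS} has at least three positive solutions, and they do not all have the same $L^2$ norm.
\end{theorem}

We do not claim that \eqref{eq:S} is necessary, and we do not know whether such examples exist in low dimensions.

Let us describe the proof of Theorem \ref{thm:main}. The order of the half-line is replaced by the coordinatewise order of $\bO$. We first construct one solution $U$ which is log-supermodular. If $\psi$ is the lowest eigenfunction of the linearized operator at $U$, then the linearized semigroup preserves the cone of functions $f$ such that $f/\psi$ is decreasing. The main step (Proposition \ref{prop:comparison}) shows that $Q-U$ lies in this cone for \emph{every} even positive solution $Q$. We prove it by sliding along the dilations of $U$ while estimating the distance to the cone, so that no asymptotics near $\Sigma$ or at infinity are needed. It follows that $U$ is a strict local minimizer of the quotient $\|u\|_\cQ^2/\|u\|_{L^p}^2$ among normalized even functions, and also that any other even solution has a strictly \emph{smaller} quotient. A connectedness argument shows that these two facts leave no room for another solution.

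Several tools are borrowed. The correlation inequalities are those of Fortuin-Kasteleyn-Ginibre \cite{FKG} and Ahlswede-Daykin \cite{AhlDay}, in the form given by Karlin-Rinott \cite{KarRin}. For their use with Schr\"odinger and diffusion semigroups see Guerra-Rosen-Simon \cite{GRS} and Herbst-Pitt \cite{HerPit}. Our use of the Trotter formula parallels Brascamp-Lieb \cite{BraLie}. The link between invariant convex sets and quadratic forms is due to Ouhabaz \cite{Ouh}, and the sliding is in the spirit of Berestycki-Nirenberg \cite{BerNir}. Monotone second eigenfunctions are familiar for Markov chains, see e.g. Nacu \cite{Nac}, and testing eigenfunctions against the generator of dilations is standard in the radial theory, see e.g. \cite{FLS}. An argument of mountain pass type, related to our last step, appears for the Choquard equation in Xia-Zhang-Zhang \cite{XZZ}.

\bigskip
\noindent\textbf{Organization of the paper.} Section \ref{sec:basic} contains the results which do not need \eqref{eq:S}. In Section \ref{sec:corr} we construct $U$ and its cone. Theorems \ref{thm:main} and \ref{thm:HGN} are proved in Section \ref{sec:unique}, and Theorem \ref{thm:counter} in Section \ref{sec:counter}.

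\bigskip
\noindent\textbf{Notations.}
\begin{itemize}
\item We put $q=p-2$, so that $\theta=dq/(2p)\in(0,1)$, and write $\|\cdot\|_r$ for the norm of $L^r(\R^d)$.
\item Functions are real-valued, except in Theorem \ref{thm:HGN} and Lemma \ref{lem:min}. Even functions are identified with their restrictions to $\bO$, and $L^2_e$ is the even subspace of $L^2$.
\item The bracket $\langle\cdot,\cdot\rangle$ is the inner product of $L^2$, or the pairing of $\cQ$ with $\cQ^*$.
\item We write $u_\lambda(x)=\lambda^{2/q}u(\lambda x)$ for $u=Q,U$. Thus $(H+\lambda^2)Q_\lambda=Q_\lambda^{p-1}$ if $Q$ solves \eqref{eq:GS}.
\end{itemize}

\section{Basic properties of positive solutions}\label{sec:basic}

In this section $P$ is an even and decreasing Hardy potential.

\subsection{The energy space}

For $P=c_*|x|^{-2}$ the following lemma is due to Frank \cite{Fra}.

\begin{lemma}[Embedding]\label{lem:embedding}
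For every Hardy potential and every $0<s<1$ we have $\|u\|_{H^s}\lesssim\|u\|_\cQ$.
\end{lemma}

\begin{proof}
It suffices to take $u\in C_c^\infty(\R^d\setminus\Sigma)$. If $\chi$ is smooth on $\R^d\setminus\{0\}$ and $|\chi|\le1$, then \eqref{eq:Hardy} and the IMS formula for the pair $\chi/2$, $\sqrt{1-\chi^2/4}$ give
\begin{equation}\label{eq:IMS}
h[\chi u]\le4h[u]+2\int|\nabla\chi|^2u^2 .
\end{equation}

We use induction on $d$. Fix $j$ and let $P'=\sum_{I\not\ni j}P_I$, a function of the remaining variables $x'\in\R^{d-1}$. If $d=3$, then $P'=0$. If $d>3$, then $P'$ is a Hardy potential on $\R^{d-1}$: use $P'\le P$, insert $f(x')g(\eps x_j)$ in \eqref{eq:Hardy} and let $\eps\to0$. Moreover $P\le P'+C\delta^{-2}$ on $\{|x_j|\ge\delta\}$. By the induction hypothesis (not needed for $d=3$), for $u$ supported in this set we get
$$
\int\big(1+|\xi'|^{2s}+\xi_j^2\big)|\widehat u(\xi)|^2d\xi\le C_\delta\|u\|_\cQ^2 .
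$$
By \eqref{eq:IMS} and a finite partition of unity with bounded gradients, the lemma holds for $u$ supported in $\{|x|\ge1/2\}$. By scaling,
\begin{equation}\label{eq:shell}
\|u\|_{\dot H^s}^2\lesssim4^{-k(1-s)}\big(h[u]+4^k\|u\|_2^2\big)\quad\text{if }\operatorname{supp}u\subset\{|x|\ge2^{-k-1}\}.
\end{equation}

Now write a general $u$ in polar coordinates as $r^{-(d-2)/2}v(r,\sigma)$. Then
$$
h[u]=\iint|\partial_rv|^2\,r\,dr\,d\sigma+\int_0^\infty\frac{dr}r\int_{\mathbb S^{d-1}}\big(|\nabla_\sigma v|^2+(c_*-P(\sigma))v^2\big)d\sigma .
$$
The form on the sphere is nonnegative, as one sees by taking $v=f(\eps\log r)Y(\sigma)$ and $\eps\to0$. Hence Sobolev's inequality in $\R^2$, applied to the radial functions $v(\cdot,\sigma)$, yields
$$
\int_{|x|\le2}|x|^{-1-s}u^2\lesssim\|u\|_\cQ^2 .
$$
Take a dyadic partition $1=\sum_{k\ge0}\chi_k$, with $\chi_0$ supported in $\{|x|\ge1/2\}$ and $\chi_k$ in $\{2^{-k-1}\le|x|\le2^{-k+1}\}$ for $k\ge1$. The last bound, \eqref{eq:IMS} and \eqref{eq:shell} give $\|\chi_ku\|^2_{\dot H^s}\lesssim2^{-k(1-s)}\|u\|_\cQ^2$. We conclude by summing the square roots.
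\end{proof}

Thus $\cQ$ embeds in $L^r$, and compactly in $L^r_{\rm loc}$, for $2\le r<2^*$. Consequently
\begin{equation}\label{eq:weak}
\int W_nu_n^2\to\int Wu^2\quad\text{if }W_n\to W\text{ in }L^{p/q}\text{ and }u_n\wto u\text{ in }\cQ .
\end{equation}
For $0\le W\in L^{p/q}$, the operator $H-W$ therefore has form domain $\cQ$ and discrete negative spectrum. Let $V_m\ge0$ be bounded functions increasing a.e. to $P+W$. Since $H^1$ is a form core, the monotone convergence of forms \cite[Theorem VIII.3.11]{Kat} and the Trotter formula give
\begin{equation}\label{eq:Trotter}
e^{-t(H-W)}=\lim_{m\to\infty}\lim_{n\to\infty}\big(e^{t\Delta/n}e^{tV_m/n}\big)^n\quad\text{strongly in }L^2 .
\end{equation}
In particular $e^{-t(H-W)}f\ge e^{t\Delta}f$ for $f\ge0$. So if $H-W$ has negative spectrum, its lowest eigenvalue is simple and has a positive normalized eigenfunction $\psi_W$. Every nonnegative eigenfunction is a multiple of $\psi_W$, and for suitable $c_t>0$
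\begin{equation}\label{eq:limit}
\psi_W=\lim_{t\to\infty}c_t\,e^{-t(H-W)}\gamma\quad\text{in }L^2,\qquad\gamma(x)=e^{-|x|^2}.
\end{equation}
By perturbation theory, $W\mapsto\psi_W$ is continuous from $L^{p/q}$ to $\cQ$. If $W$ is locally bounded in $\bO$, then $\psi_W$ is continuous and positive there.

\subsection{Symmetry}

We call a positive solution \emph{centered} if it is even and $\partial_iQ<0$ in $\{x_i>0\}\setminus\Sigma$ for all $i$. We use the moving plane method \cite{GNN} with integral estimates, as in \cite{Ter}. Since $\cQ$ need not be invariant under the reflections, we first regularize $P$.

\begin{lemma}[Symmetry]\label{lem:sym}
Every positive solution is smooth and strictly positive in $\R^d\setminus\Sigma$, and it becomes centered after a translation by a vector of $\R^F$. An even positive solution is centered.
\end{lemma}

\begin{proof}
Smoothness and positivity follow from the subcritical bootstrap and the strong maximum principle. Consider the direction $x_1$. Put
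$$
\Omega_a=\{x_1>a\},\qquad f^a(x)=f(2a-x_1,x_2,\dots,x_d),\qquad E_a=\{x\in\Omega_a:Q>Q^a\}.
$$
We let $a$ range over $[0,\infty)$ if $1\notin F$, and over $\R$ if $1\in F$. In both cases $P^a\ge P$ in $\Omega_a$.

Let $P_n=\min(P,n)$, and let $0\le u_n\in H^1$ solve $(-\Delta-P_n+1)u_n=Q^{p-1}$. Then $\|u_n\|_\cQ^2\le\int Q^{p-1}u_n$, so $u_n$ is bounded in $\cQ$. Testing with $C_c^\infty(\R^d\setminus\Sigma)$ shows that $u_n\wto Q$, and a subsequence converges a.e. In $\Omega_a$ we have
$$
(-\Delta-P_n+1)(u_n-u_n^a)\le Q^{p-1}-(Q^a)^{p-1}\le(p-1)Q^q(Q-Q^a)_+ .
$$
We test with $(u_n-u_n^a)_+\mathbf 1_{\Omega_a}\in H^1$ and use $\cQ\subset L^p$, H\"older's inequality and Fatou's lemma. This gives
$$
\|Q-Q^a\|_{L^p(E_a)}\le C\|Q\|_{L^p(E_a)}^q\|Q-Q^a\|_{L^p(E_a)}
$$
with $C$ independent of $a$. Hence $E_a$ is a null set whenever $\|Q\|_{L^p(E_a)}$ is small, in particular for large $a$.

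Let $a_0$ be the infimum of those $a$ such that $E_b$ is null for all $b\ge a$. It is finite since $0\ne Q\in L^p$. For $a\ge a_0$, the function $w=Q^a-Q\ge0$ satisfies $(-\Delta+1)w\ge(P^a-P)Q\ge0$ in the connected set obtained from $\Omega_a$ by removing $\Sigma$ and its reflection. So either $w>0$ there, or $Q^a=Q$ and $P^a=P$.

Suppose that $1\in F$ or $a_0>0$. If $w>0$ for $a=a_0$, then $\|Q\|_{L^p(E_a)}\to0$ as $a\uparrow a_0$ by dominated convergence, contrary to the definition of $a_0$. Hence $Q^{a_0}=Q$ and $P^{a_0}=P$. If $a_0>0$, then $P$ is periodic in $x_1$ and decreasing, which forces $1\in F$.

Thus for $1\in F$ a translation gives $a_0=0$ and $Q^0=Q$. For $1\notin F$ we have $a_0=0$, both for $Q$ and for the solution $Q^0$, and again $Q^0=Q$. A nonzero $L^p$ function cannot be symmetric about two distinct parallel hyperplanes. Therefore no translation is needed if $Q$ is even, and $w>0$ for all $a>0$. Hopf's lemma gives $\partial_1Q<0$ on $\{x_1=a\}\setminus\Sigma$. The other directions are treated in the same way.
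\end{proof}

\subsection{Pohozaev identity}

For a positive solution $Q$ let $L_Q=H+1-(p-1)Q^q$. Then $L_QQ=-qQ^{p-1}$. For $f\in\cQ$ with $\int Q^{p-1}f=0$, Taylor's formula gives
\begin{equation}\label{eq:Taylor}
\frac{\|Q+f\|_\cQ^2}{\|Q+f\|_p^2}=\|Q\|_p^q+\frac{\langle f,L_Qf\rangle}{\|Q\|_p^2}+o(\|f\|_\cQ^2).
\end{equation}

\begin{lemma}[Dilations and translations]\label{lem:Poh}
Let $Q$ be a positive solution and $\Lambda Q=\frac2qQ+x\cdot\nabla Q$. Then $(Q_\lambda-Q)/(\lambda-1)\wto\Lambda Q$ in $\cQ$ as $\lambda\to1$, and
\begin{equation}\label{eq:Poh}
L_Q\Lambda Q=-2Q,\qquad\int Q^2=(1-\theta)\int Q^p .
\end{equation}
Moreover $\partial_iQ\in\ker L_Q$ for $i\in F$.
\end{lemma}

\begin{proof}
The difference $D=Q_\lambda-Q$ solves
$$
(H+1)D=WD-(\lambda^2-1)Q_\lambda,\qquad W=(p-1)\int_0^1(Q+tD)^qdt,
$$
and $W\to(p-1)Q^q$ in $L^{p/q}$ as $\lambda\to1$. Also $D/(\lambda-1)\to\Lambda Q$ locally uniformly outside $\Sigma$. Suppose that $\|D\|_\cQ/|\lambda-1|\to\infty$ along a sequence. Then $\widetilde D=D/\|D\|_\cQ\wto0$ in $\cQ$, while the equation gives $1=\int W\widetilde D^2+o(1)$. This contradicts \eqref{eq:weak}.

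So the difference quotients are bounded in $\cQ$. They converge weakly, and the limit solves $L_Q\Lambda Q=-2Q$. Pairing with $Q$ gives
$$
2\int Q^2=q\int Q^{p-1}\Lambda Q=\frac qp\,\frac d{d\lambda}\Big|_{\lambda=1}\|Q_\lambda\|_p^p=2(1-\theta)\int Q^p .
$$
The same argument, with translations in $x_i$ in place of dilations, proves the last claim.
\end{proof}

\subsection{Existence of ground states}

Let
$$
\cK=\{u\in L^p:\ u\ge0\text{ is even and decreasing},\ \|u\|_p=1\},
$$
with the topology of $L^p$. This set is closed, and it is connected by normalized segments.

A subset of $\cK$ which is bounded in $\cQ$ is precompact in $L^p$. Indeed, on the cube $K_n=n+(0,1)^d$, $n\in\mathbb N_0^d$, monotonicity gives $\int_{K_n}u^p\le(1+\max_in_i)^{-1}$. Hence
$$
\sum_{|n|\ge R}\int_{K_n}u^p\lesssim R^{-q/p}\sum_n\|u\|_{L^p(K_n)}^2\lesssim R^{-q/p}\|u\|_{H^\theta}^2,
$$
and we conclude by Lemma \ref{lem:embedding} and local compactness.

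\begin{lemma}[Minimizers]\label{lem:min}
The infimum $S=\inf_{u\ne0}\|u\|_\cQ^2/\|u\|_p^2$ is attained. Every complex-valued minimizer with $\|u\|_p^q=S$ is a constant phase times a positive solution.
\end{lemma}

\begin{proof}
For $u\in H^1$, replace $|u|$ by its successive Steiner symmetrizations in $x_1,\dots,x_d$. This does not increase the quotient, since $P$ is even and decreasing. So there is a minimizing sequence in $\cK$, and compactness gives a minimizer.

If $u$ is a minimizer with $\|u\|_p^q=S$, then $\int|u|^q|f|^2\le S\|f\|_p^2\le\|f\|_\cQ^2$ for all $f$, with equality for $f=u$. Thus $-1$ is the lowest eigenvalue of $H-|u|^q$, and $u$ is a multiple of its positive eigenfunction.
\end{proof}

We also need a way of producing solutions which preserves finer properties. For $u\in\cK$ let
$$
J(u)=\inf_{v\in\cQ\setminus\{0\}}\frac{\|v\|_\cQ^2}{\int u^qv^2}.
$$
By \eqref{eq:weak} the infimum is attained, so $H-J(u)u^q$ has lowest eigenvalue $-1$. Let $Tu$ be the corresponding positive eigenfunction, normalized by $\|Tu\|_p=1$. The heat semigroup preserves nonnegative, even, decreasing functions. Hence $Tu\in\cK$, by \eqref{eq:Trotter} with $V_m=\min(P+W,m)$ and by \eqref{eq:limit}.

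Since $1/J$ is a Lipschitz function of $u^q\in L^{p/q}$, both $J$ and $T:\cK\to\cQ$ are continuous. Clearly $J(v)\le\|v\|_\cQ^2$ on $\cK\cap\cQ$, so by H\"older's inequality
\begin{equation}\label{eq:descent}
J(Tu)\le\|Tu\|_\cQ^2=J(u)\int u^q(Tu)^2\le J(u),
\end{equation}
and $J(Tu)=J(u)$ only if $Tu=u$.

\begin{lemma}[Iteration]\label{lem:iter}
For every $u\in\cK$, a subsequence of $T^nu$ converges in $\cQ$ to $Q/\|Q\|_p$, where $Q$ is a centered solution with $\|Q\|_p^q=\lim_nJ(T^nu)$.
\end{lemma}

\begin{proof}
By \eqref{eq:descent} and compactness, $T^{n_k}u\to v$ in $\cK$ along a subsequence, and $J(v)=\lim_nJ(T^nu)=J(Tv)$. Hence $Tv=v$ and $T^{n_k+1}u\to v$ in $\cQ$. The even function $Q=J(v)^{1/q}v$ solves \eqref{eq:GS}.
\end{proof}

\section{Correlation inequalities}\label{sec:corr}

In Sections \ref{sec:corr} and \ref{sec:unique} we assume \eqref{eq:S}.

\subsection{An invariant cone}

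For $x,y\in\bO$, let $x\wedge y$ and $x\vee y$ be the coordinatewise minimum and maximum. A function $V$ is \emph{supermodular} if $V(x)+V(y)\le V(x\wedge y)+V(x\vee y)$ on $\bO$. For smooth $V$ this means $\partial_i\partial_jV\ge0$ for $i\ne j$, so $P$ is supermodular. For positive functions we write $f\succeq g$ if
$$
f(x)g(y)\le f(x\wedge y)\,g(x\vee y),\qquad\forall x,y\in\bO .
$$
Taking $y\le x$, we see that $f/g$ is then decreasing. We call $f$ \emph{log-supermodular} if $f\succeq f$. Products of such functions are again log-supermodular.

We use the following two results, see \cite[Section 2]{KarRin}. The integrals are over $\bO$.
\begin{itemize}
\item \emph{Four functions theorem.} If $f_1,\dots,f_4\ge0$ are measurable and $f_1(x)f_2(y)\le f_3(x\wedge y)f_4(x\vee y)$ for all $x,y$, then $\int f_1\int f_2\le\int f_3\int f_4$.
\item \emph{FKG inequality.} If $m$ is log-supermodular, $f,g$ are decreasing and $m,fm,gm,fgm\in L^1$, then $\int m\int fgm\ge\int fm\int gm$.
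\end{itemize}

Let $\cW$ be the set of even, decreasing functions $0\le W\in L^{p/q}$, continuous in $\bO$, such that $H-W$ has negative spectrum. For $W\in\cW$ define
$$
\cC(W)=\{f\in L^2_e:\ f/\psi_W\text{ agrees a.e. with a decreasing function}\}.
$$
This is a closed convex cone which contains $\pm\psi_W$. For $x\in\bO$ we put $x^\eps=x\vee(\eps,\dots,\eps)$.

\begin{lemma}[Ordering of eigenfunctions]\label{lem:order}
Let $W,\widetilde W\in\cW$, and let $W$ be supermodular.
\begin{itemize}
\item[(i)] The function $\psi_W$ is log-supermodular.
\item[(ii)] If $\widetilde W-W$ is decreasing (resp. increasing), then so is $\psi_{\widetilde W}/\psi_W$.
\item[(iii)] The semigroup $e^{-t(H-W)}$ maps $\cC(W)$ into itself.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cR$ be the closure in $L^2_e\times L^2_e$ of the set of pairs $(f,g)$ which are positive and continuous in $\bO$ and satisfy $f\succeq g$. By passing to a.e. convergent subsequences we obtain two facts about $(f,g)\in\cR$. If $g>0$, then $f/g$ agrees a.e. with a decreasing function. If $f,g$ are positive and continuous in $\bO$, then $f\succeq g$, since the defining inequality holds for a.e. $(x,y)$.

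On even functions, $e^{t\Delta}$ has the kernel
$$
k_t(x,y)=\prod_{i=1}^d(\pi t)^{-1/2}e^{-(x_i^2+y_i^2)/4t}\cosh\frac{x_iy_i}{2t},\qquad x,y\in\bO .
$$
It is log-supermodular on $\bO\times\bO$, because $\partial_a\partial_b\log\cosh(ab)\ge0$ for $a,b>0$. Let $f\succeq g$. The four functions theorem, applied to
$$k_t(x,\cdot)f,\qquad k_t(x',\cdot)g,\qquad k_t(x\wedge x',\cdot)f,\qquad k_t(x\vee x',\cdot)g,$$
shows that $e^{t\Delta}f\succeq e^{t\Delta}g$.

The function $V_\eps(x)=(P+W)(x^\eps)$ is bounded, continuous and supermodular, and it increases to $P+W$ as $\eps\downarrow0$. Define $\widetilde V_\eps$ from $\widetilde W$ in the same way. If $\widetilde W-W$ is decreasing, then so is $\widetilde V_\eps-V_\eps$, and $f\succeq g$ implies $e^{t\widetilde V_\eps}f\succeq e^{tV_\eps}g$. By \eqref{eq:Trotter},
\begin{equation}\label{eq:R}
(f,g)\in\cR\quad\Longrightarrow\quad\big(e^{-t(H-\widetilde W)}f,\ e^{-t(H-W)}g\big)\in\cR .
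\end{equation}
Since $\gamma\succeq\gamma$, we get $\psi_{\widetilde W}\succeq\psi_W$ from \eqref{eq:limit}. If $\widetilde W-W$ is increasing, we use $e^{tV_\eps}f\succeq e^{t\widetilde V_\eps}g$ instead and get $\psi_W\succeq\psi_{\widetilde W}$. This proves (ii), and (i) is the case $\widetilde W=W$.

Let $g$ be positive, bounded, continuous and decreasing. Then $g\psi_W\succeq\psi_W$ by (i), so $e^{-t(H-W)}(g\psi_W)\in\cC(W)$ by \eqref{eq:R}. The functions $(g-c)\psi_W$ with $c\in\R$ are dense in $\cC(W)$, as one sees by truncating a decreasing function and averaging it over the cubes $x+(0,\eps)^d$. This proves (iii).
\end{proof}

\subsection{A log-supermodular solution}

\begin{lemma}\label{lem:U}
There exists a centered solution $U$ which is log-supermodular. The function $U^q$ is supermodular.
\end{lemma}

\begin{proof}
If $u>0$ is decreasing and log-supermodular, then $u^q$ is supermodular. Indeed, let $a=u^q(x\wedge y)$, $b=u^q(x)$ and $c=u^q(y)$. Since $(a-b)(a-c)\ge0$,
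$$
a+u^q(x\vee y)\ge a+bc/a\ge b+c .
$$
By Lemma \ref{lem:order}(i) and induction, all the iterates $T^n(\gamma/\|\gamma\|_p)$ are continuous in $\bO$ and log-supermodular. Lemma \ref{lem:iter} gives the solution $U$.
\end{proof}

We fix this solution and put
$$
L=L_U,\qquad\psi=\psi_{(p-1)U^q},\qquad\omega=\psi/U,\qquad\cC=\cC((p-1)U^q).
$$
Since $U$ is a multiple of $\psi_{U^q}$, Lemma \ref{lem:order} shows that $\psi$ is log-supermodular and that $\omega$ is decreasing. In particular $-U\in\cC$.

We will need a strict form of this property. Let $\cD$ be the space of even extensions of functions in $C_c^\infty(\bO)$. Given a centered solution $Q$ and $\varphi\in\cD$, set
\begin{equation}\label{eq:Weps}
W_\eps=\frac{(H+1)(Q+\eps\varphi)}{Q+\eps\varphi}.
\end{equation}
The function $W_\eps-Q^q$ is supported in $\operatorname{supp}\varphi$ and is $O(\eps)$ in $C^1$, while $\partial_iQ<0$ in $\bO$. Hence for small $|\eps|$ we have $W_\eps\in\cW$, the function $(p-1)Q^q-W_\eps$ is decreasing, and $Q+\eps\varphi$ is a positive multiple of $\psi_{W_\eps}$.

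For $Q=U$, Lemma \ref{lem:order}(ii) now gives $-(U+\eps\varphi)\in\cC$ for small $\eps$ of either sign. Thus $\cD\subset\cC-\cC$. Moreover, for the polar cone $\cC^\circ=\{w\in L^2_e:\langle w,f\rangle\le0\ \forall f\in\cC\}$ we obtain
\begin{equation}\label{eq:strict}
\langle w,U\rangle>0,\qquad\forall w\in\cC^\circ\setminus\{0\}.
\end{equation}
Indeed $\langle w,U+\eps\varphi\rangle\ge0$ for small $|\eps|$, so $\langle w,U\rangle=0$ would force $w\perp\cD$.

\section{Uniqueness of ground state solution}\label{sec:unique}

\subsection{Comparison with dilations}

For $\lambda>0$ let
$$
\cC_\lambda=\cC((p-1)U_\lambda^q)=\{f(\lambda\,\cdot):f\in\cC\}.
$$
The following result is the core of the paper. Note that $Q$ is not assumed to be log-supermodular.

\begin{proposition}[Comparison]\label{prop:comparison}
If $Q$ is a centered solution, then $Q-U_\lambda\in\cC_\lambda$ for all $0<\lambda\le1$.
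\end{proposition}

\begin{proof}
Let $v$ be the point of $\cC_\lambda$ nearest to $Q-U_\lambda$ in $L^2_e$. Then
$$
Q-U_\lambda=v+w,\qquad v\in\cC_\lambda,\quad w\in\cC_\lambda^\circ,\quad\langle v,w\rangle=0 .
$$
We must show that $w=w(\lambda)$ vanishes. Since $-U_\lambda\in\cC_\lambda$, we have
\begin{equation}\label{eq:w-basic}
\langle w,U_\lambda\rangle\ge0,\qquad\langle w,Q\rangle=\langle w,U_\lambda\rangle+\|w\|_2^2\ge0,\qquad\|w\|_2\le\dist(Q,\cC_\lambda)\le\|Q\|_2 .
\end{equation}
We also note that $\|U_\lambda\|_p^p=\lambda^\beta\|U\|_p^p$, where $\beta=2p/q-d>0$ because $p<2^*$.

\bigskip
\noindent{\bf Step 1.} We show that $v,w\in\cQ$, that $\|w\|_\cQ$ is bounded uniformly in $\lambda\in(0,1]$, and that
\begin{equation}\label{eq:cross}
\langle w,(H+1-(p-1)U_\lambda^q)v\rangle\ge0 .
\end{equation}

Let $-\kappa$ be the lowest eigenvalue of $H-(p-1)U^q$, and let $A_\lambda=H-(p-1)U_\lambda^q+\kappa\lambda^2\ge0$. Put $B_t=(1-e^{-tA_\lambda})/t$. Lemma \ref{lem:order}(iii) gives $\langle w,B_tv\rangle\ge0$, and therefore
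$$
\langle v,B_tv\rangle+\langle w,B_tw\rangle\le\langle Q-U_\lambda,A_\lambda(Q-U_\lambda)\rangle\le2\langle Q,A_\lambda Q\rangle+2\lambda^\beta\langle U,A_1U\rangle\le C .
$$
Letting $t\to0$ we find that $v,w\in\cQ$ and $\langle w,A_\lambda v\rangle\ge0$. This is \eqref{eq:cross}, as $\langle v,w\rangle=0$. We also find $\langle w,A_\lambda w\rangle\le C$, so $h[w]\le C+C\|w\|_p^2$. By interpolation,
\begin{equation}\label{eq:interp}
\|w\|_p\lesssim\|w\|_2^\alpha\|w\|_\cQ^{1-\alpha}\quad\text{for some }\alpha\in(0,1),
\end{equation}
and the uniform bound follows from \eqref{eq:w-basic}.

\bigskip
\noindent{\bf Step 2.} We show that
\begin{equation}\label{eq:N}
\int wN\le0,\qquad\text{where }N=(U_\lambda+v)_+^{p-1}-U_\lambda^{p-1}-(p-1)U_\lambda^qv .
\end{equation}

This uses only that $v\in\cC_\lambda$ and $w\in\cC_\lambda^\circ$ are orthogonal and lie in $L^p$, so by scaling we may take $\lambda=1$. Write $v=g\psi$ with $g$ decreasing. Then $N(x)=\psi(x)R(x,g(x))$, where
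$$
R(x,t)=U(x)^q\,\frac{n(t\omega(x))}{\omega(x)},\qquad n(s)=(1+s)_+^{p-1}-1-(p-1)s .
$$
The function $n$ is $C^1$, convex and nonnegative, and $n(0)=0$. Hence, for $t$ of either sign, $n(t\omega)/\omega$ is nonnegative and nondecreasing in $\omega>0$. Since $U$ and $\omega$ are decreasing, $R(\cdot,t)$ is decreasing for every $t\in\R$.

Let $R_\eps(x,t)=R(x^\eps,t_\eps)$, where $t_\eps$ is the point of $[-1/\eps,1/\eps]$ nearest to $t$. Then $R_\eps$ is bounded and decreasing in $x$, $0\le R_\eps\le R$, and $R_\eps\to R$ pointwise. As $U(x^\eps)$ and $\omega(x^\eps)$ are bounded, $R_\eps$ is Lipschitz in $t$ with a constant $K_\eps$ independent of $x$. Therefore $R_\eps(x,g(x))+K_\eps g(x)$ is decreasing, that is,
$$\psi R_\eps(\cdot,g)+K_\eps v\in\cC .$$
Pairing with $w$ gives $\int w\psi R_\eps(\cdot,g)\le0$. Since $w\in L^p$ and $N\in L^{p'}$, dominated convergence yields \eqref{eq:N}.

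\bigskip
\noindent{\bf Step 3.} We show that, with $C$ depending only on $p$,
\begin{equation}\label{eq:key}
\|w\|_\cQ^2+(1-\lambda^2)\langle w,U_\lambda\rangle\le C\int\big(Q^qw^2+|w|^p\big).
\end{equation}

Subtracting the equations of $Q$ and $U_\lambda$, and using $U_\lambda+v=Q-w$, we get
$$
(H+1)w+(1-\lambda^2)U_\lambda+(H+1-(p-1)U_\lambda^q)v=Q^{p-1}-(Q-w)_+^{p-1}+N .
$$
We pair this with $w$ and apply \eqref{eq:cross} and \eqref{eq:N}.

\bigskip
\noindent{\bf Step 4.} We show that for every $\varphi\in\cD$ and all sufficiently small $|\eps|$,
\begin{equation}\label{eq:start}
\dist(Q+\eps\varphi,\cC_\lambda)\to0\quad\text{as }\lambda\to0 .
\end{equation}

Take $W_\eps$ from \eqref{eq:Weps} and let $\widetilde W=W_\eps+(p-1)U_\lambda^q$. Since $W_\eps$ is decreasing, $\psi_{\widetilde W}\in\cC_\lambda$ by Lemma \ref{lem:order}(ii). As $\lambda\to0$ we have $\widetilde W\to W_\eps$ in $L^{p/q}$. Hence $\psi_{\widetilde W}\to\psi_{W_\eps}$, which is a positive multiple of $Q+\eps\varphi$.

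\bigskip
\noindent{\bf Step 5: Conclusion.} We claim that there is no sequence $\lambda_n\to\lambda_*\in[0,1)$ such that $w_n=w(\lambda_n)$ is nonzero and tends to $0$ in $L^2$.

Suppose there is one. By Step 1 and \eqref{eq:interp}, $\|w_n\|_p\to0$. Along a subsequence, $z_n=w_n/\|w_n\|_\cQ\wto z$ in $\cQ$. Dividing \eqref{eq:key} by $\|w_n\|_\cQ^2$ gives
$$
1\le C\int Q^qz_n^2+C\|w_n\|_p^q,
$$
so $z\ne0$ by \eqref{eq:weak}.

If $\lambda_*>0$, then $z\in\cC_{\lambda_*}^\circ$ by the strong continuity of dilations. Dividing \eqref{eq:key} by $\|w_n\|_\cQ$ gives
$$
0\le(1-\lambda_n^2)\langle z_n,U_{\lambda_n}\rangle\le C\|w_n\|_p\to0 .
$$
Thus $\langle z,U_{\lambda_*}\rangle=0$, which contradicts \eqref{eq:strict} after scaling.

If $\lambda_*=0$, then $\langle z_n,Q+\eps\varphi\rangle\le\dist(Q+\eps\varphi,\cC_{\lambda_n})$, because $z_n\in\cC_{\lambda_n}^\circ$ and $\|z_n\|_2\le1$. So $\langle z,Q+\eps\varphi\rangle\le0$ for small $|\eps|$ by \eqref{eq:start}, while $\langle z,Q\rangle\ge0$ by \eqref{eq:w-basic}. Hence $z\perp\cD$ and $z=0$, again a contradiction. The claim is proved.

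The function
$$\lambda\mapsto\|w(\lambda)\|_2=\lambda^{2/q-d/2}\dist(Q_{1/\lambda}-U,\cC)$$
is continuous on $(0,1]$, and it tends to $0$ as $\lambda\to0$ by \eqref{eq:w-basic} and \eqref{eq:start}. By the claim, its zero set in $(0,1)$ contains all small $\lambda$ and is open. This set is also closed in $(0,1)$. Hence $w=0$ on $(0,1)$, and by continuity at $\lambda=1$.
\end{proof}

\subsection{Nondegeneracy}

\begin{proposition}\label{prop:nondeg}
The operator $L$ has exactly one negative eigenvalue, and $\ker L=\operatorname{span}\{\partial_iU:i\in F\}$. On $L^2_e\cap\psi^\perp$ it is bounded below by a positive constant.
\end{proposition}

\begin{proof}
The lowest eigenvalue is negative since $\langle U,LU\rangle<0$. As $L$ commutes with the coordinate reflections, it suffices to consider even functions, and functions which are odd in some variable.

\medskip
\noindent{\bf Even functions.} Proposition \ref{prop:comparison} with $Q=U$ gives $U_\lambda-U\in\cC$ for $\lambda>1$, after scaling. Since $\cC$ is weakly closed, Lemma \ref{lem:Poh} shows that $\Lambda U\in\cC$.

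Let $\nu$ be the bottom of the spectrum of $L$ on $L^2_e\cap\psi^\perp$, and suppose $\nu\le0$. Then $\nu$ is an eigenvalue. Since $\cC-\cC$ is dense in $L^2_e$, some $f\in\cC$ has a nonzero projection $\phi$ on its eigenspace. Subtracting a multiple of $\psi$, we may assume $f\perp\psi$. By Lemma \ref{lem:order}(iii),
$$\phi=\lim_{t\to\infty}e^{-t(L-\nu)}f\in\cC .$$
As $\phi\perp\psi$, the FKG inequality with $m=\psi^2$ gives $\langle\phi,g\rangle\ge0$ for all $g\in\cC$. In particular $\langle\phi,\Lambda U\rangle\ge0$, and $\langle\phi,U\rangle<0$ by \eqref{eq:strict}. Using \eqref{eq:Poh} we reach the contradiction
$$
0\ge\nu\langle\phi,\Lambda U\rangle=\langle\phi,L\Lambda U\rangle=-2\langle\phi,U\rangle>0 .
$$

\medskip
\noindent{\bf Functions odd in $x_i$.} In the connected set $\Omega=\{x_i>0\}\setminus\Sigma$, the function $\zeta=-\partial_iU>0$ solves $L\zeta=|\partial_iP|U$ classically. Hence
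$$
\langle\varphi,L\varphi\rangle=\int_\Omega\zeta^2\Big|\nabla\frac\varphi\zeta\Big|^2+\int_\Omega\frac{|\partial_iP|U}\zeta\,\varphi^2,\qquad\forall\varphi\in C_c^\infty(\Omega).
$$
The odd extensions of these $\varphi$ are dense among the functions of $H^1$, and hence of $\cQ$, which are odd in $x_i$. So $L\ge0$ on such functions. If one of them lies in $\ker L$, then by approximation and Fatou's lemma it equals $c\zeta$ in $\Omega$, with $c=0$ unless $i\in F$. Together with Lemma \ref{lem:Poh}, this identifies the kernel.
\end{proof}

\subsection{Conclusion}

\begin{lemma}[Comparison of norms]\label{lem:energy}
If $Q$ is a centered solution with $\|Q\|_p\ge\|U\|_p$, then $Q=U$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:comparison}, $Q=U+g\psi$ with $g$ decreasing. The expression $((1+t\omega)_+^2-1)/\omega$ is nondecreasing in $t\in\R$ and, by convexity, in $\omega>0$. Therefore
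$$
G=\frac{Q^2-U^2}{U\psi}=\frac{(1+g\omega)_+^2-1}\omega
$$
is decreasing. We apply the FKG inequality to $G$ and $U^q$ with $m=U\psi$, and to $\omega$ and $U^q$ with $m=U^2$:
$$
\int U^q(Q^2-U^2)\ge\frac{\int U^{q+1}\psi}{\int U\psi}\int(Q^2-U^2),\qquad\frac{\int U^{q+1}\psi}{\int U\psi}\ge\frac{\int U^p}{\int U^2}=\frac1{1-\theta}.
$$
By \eqref{eq:Poh}, $\int(Q^2-U^2)=(1-\theta)\int(Q^p-U^p)\ge0$. Hence $\int U^q(Q^2-U^2)\ge\int(Q^p-U^p)$, and so
$$
\int Q^p\le\int U^qQ^2\le\|U\|_p^q\|Q\|_p^2\le\int Q^p .
$$
Thus $\|Q\|_p=\|U\|_p$ and equality holds in H\"older's inequality, which gives $Q=U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:sym} and Proposition \ref{prop:nondeg}, it remains to show that $U$ is the only centered solution. Put $u_*=U/\|U\|_p$ and $J_*=\|U\|_p^q=\|u_*\|_\cQ^2$. Note that $Tu_*=u_*$.

Let $f\in\cQ$ be even with $\int U^{p-1}f=0$, that is, $\langle f,LU\rangle=0$. Choose $t$ with $f+tU\perp\psi$. By Proposition \ref{prop:nondeg},
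$$
\langle f,Lf\rangle=\langle f+tU,L(f+tU)\rangle+qt^2\|U\|_p^p\gtrsim\|f+tU\|_\cQ^2+t^2\gtrsim\|f\|_\cQ^2 .
$$
Every $v\in\cK$ which is close to $u_*$ in $\cQ$ is a multiple of such a $U+f$, with $\|f\|_\cQ$ comparable to $\|v-u_*\|_\cQ$. By \eqref{eq:Taylor} there are $c,\delta>0$ such that
\begin{equation}\label{eq:locmin}
\|v\|_\cQ^2\ge J_*+c\|v-u_*\|_\cQ^2\qquad\text{if }v\in\cK,\ \|v-u_*\|_\cQ<\delta .
\end{equation}
Let
$$\cN=\{v\in\cK\cap\cQ:\ \|v-u_*\|_\cQ<\delta,\ \|v\|_\cQ^2<J_*+\eta\}.$$
On $\cN$ we have $\|v-u_*\|_\cQ^2<\eta/c$. Since $T$ is continuous and $\|Tv\|_\cQ\le\|v\|_\cQ$, we can fix $\eta>0$ so small that $T\cN\subset\cN$. By \eqref{eq:descent} and \eqref{eq:locmin}, it follows that $J\ge J_*$ on $\cN$.

Consequently the open subsets
\begin{align*}
\cK_1&=\{u\in\cK:T^nu\in\cN\text{ for some }n\ge1\},\\
\cK_2&=\{u\in\cK:J(T^nu)<J_*\text{ for some }n\ge0\}
\end{align*}
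of $\cK$ are disjoint. They cover $\cK$: by Lemma \ref{lem:energy}, the solution $Q$ in Lemma \ref{lem:iter} either equals $U$ or satisfies $\|Q\|_p^q<J_*$. Since $\cK$ is connected and $u_*\in\cK_1$, the set $\cK_2$ is empty. Hence every centered solution satisfies
$$\|Q\|_p^q\ge J(Q/\|Q\|_p)\ge J_*,$$
and $Q=U$ by Lemma \ref{lem:energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HGN}]
By Lemma \ref{lem:min} and Theorem \ref{thm:main}, $S=\|Q\|_p^q$, and the minimizers for $S$ are the functions $zQ(\cdot-a)$ with $z\ne0$ and $a\in\R^F$. For $u\ne0$ we have
\begin{equation}\label{eq:scale}
\min_{\lambda>0}\frac{\|u(\lambda\,\cdot)\|_\cQ^2}{\|u(\lambda\,\cdot)\|_p^2}=\frac{h[u]^\theta\,\|u\|_2^{2(1-\theta)}}{\theta^\theta(1-\theta)^{1-\theta}\,\|u\|_p^2}.
\end{equation}
So the optimizers of \eqref{eq:HGN} are the dilations of these minimizers, and $C_{\rm HGN}^2=\theta^\theta(1-\theta)^{1-\theta}\|Q\|_p^q$. The stated formula follows from \eqref{eq:Poh}.
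\end{proof}

\section{Non-uniqueness for monotone potentials}\label{sec:counter}

In this section we prove Theorem \ref{thm:counter}. Let $d=2k$ with $k\ge3$, and $x=(y,z)\in\R^k\times\R^k$. We take
$$
P(x)=\frac{3(k-2)^2}4\,\frac{1+3\tau^2}{|x|^2},\qquad\tau=\frac{|y|^2-|z|^2}{|x|^2}.
$$
The derivatives of $P$ with respect to $|y|^2$ and $|z|^2$ are $-\frac34(k-2)^2(1\mp3\tau)^2|x|^{-4}$, so $P$ is even and decreasing. By Hardy's inequality in $y$ and in $z$, we have $-\Delta\ge P_0$, where
$$
P_0=\frac{(k-2)^2}4\Big(\frac1{|y|^2}+\frac1{|z|^2}\Big)=\frac{(k-2)^2}{(1-\tau^2)|x|^2},\qquad P_0-P=\frac{(1-3\tau^2)^2}4\,P_0\ge0 .
$$
Thus $P$ is a Hardy potential and Section \ref{sec:basic} applies. The two cones $\tau=\pm1/\sqrt3$ act as a double well.

Let $2+4/d\le p<2^*$, so that $q\ge2/k$ and $1/2\le\theta<1$. Below, $C$ is independent of $k$ and $p$, and limits as $k\to\infty$ are uniform in $p$.

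\bigskip
\noindent{\bf Step 1.} We show that $k^{-\theta}S\to0$ as $k\to\infty$.

Given $\eps>0$, fix $0\ne f\in C_c^\infty((0,\infty)^2)$, independent of $k$, such that $f(|y|,|z|)$ is supported where $|x|<1$ and $P_0-P\le\eps k^2$. This is possible near a point with $\tau^2=1/3$. Let $u=(|y||z|)^{-(k-1)/2}f(|y|,|z|)$. Since $(k-1)(k-3)\le(k-2)^2$,
$$
\frac{h[u]}{\|u\|_2^2}\le\frac{\int_{(0,\infty)^2}\big(|\nabla f|^2+(P_0-P)f^2\big)}{\int_{(0,\infty)^2}f^2}\le2\eps k^2
$$
for large $k$. The unit ball has volume $\pi^k/k!\le(C/k)^k$, and $q/p=\theta/k$. Hence $\|u\|_2^2\le(C/k)^\theta\|u\|_p^2$ by H\"older's inequality, and \eqref{eq:scale} gives $S\le2(C\eps k)^\theta$.

\bigskip
\noindent{\bf Step 2.} Let $Q$ be a positive solution which minimizes the quotient in Lemma \ref{lem:min}, so that $\|Q\|_\cQ^2=\|Q\|_p^p=S\|Q\|_p^2$. We show that for large $k$,
\begin{equation}\label{eq:outside}
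\int_{|\tau|\ge1/4}Q^p\ge\frac12\int Q^p .
\end{equation}

On $Z=\{|\tau|\le1/3\}$ we have $P\le\frac89P_0$. Since $h[u]\ge\int(P_0-P)u^2$, it follows that
\begin{equation}\label{eq:Z}
\int_Z\frac{u^2}{|x|^2}\le\frac C{k^2}\,h[u],\qquad\forall u\in\cQ .
\end{equation}
Let $\chi$ be a fixed smooth function of $\tau$ with $|\chi|\le1$ and with gradient supported in $Z$. Since $|\nabla\tau|\le2/|x|$, \eqref{eq:IMS} and \eqref{eq:Z} show that multiplication by $\chi$ is bounded on $\cQ$, uniformly in $k$.

Choose such a $\chi$ supported in $Z$, with $\chi=1$ for $|\tau|\le1/4$. The sharp Sobolev constant is at least $k/C$, so
$$
h[\chi u]\ge\tfrac19\|\nabla(\chi u)\|_2^2\ge C^{-1}k\,\|\chi u\|_{2^*}^2,
$$
first for smooth $u$ and then by density. Interpolating between $L^2$ and $L^{2^*}$ gives
$$
\|\chi Q\|_p^2\le Ck^{-\theta}\|Q\|_\cQ^2=Ck^{-\theta}S\,\|Q\|_p^2 ,
$$
and \eqref{eq:outside} follows from Step 1.

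\bigskip
\noindent{\bf Step 3: Conclusion.} Suppose that such a minimizer satisfies $Q(y,z)=Q(z,y)$. Let $\eta$ be a fixed smooth odd function of $\tau$ with $|\eta|\le1$ and $\eta=1$ for $\tau\ge1/4$. Then $\eta Q\in\cQ$ and $\int Q^{p-1}(\eta Q)=0$. By minimality and \eqref{eq:Taylor}, followed by \eqref{eq:GS}, \eqref{eq:Z} and \eqref{eq:outside},
$$
0\le\langle\eta Q,L_Q(\eta Q)\rangle=\int|\nabla\eta|^2Q^2-q\int\eta^2Q^p\le\Big(\frac C{k^2}-\frac1k\Big)\int Q^p .
$$
This is impossible for large $k$. So no minimizer is invariant under the exchange of $y$ and $z$, and $Q(y,z)$, $Q(z,y)$ are two different positive solutions.

On the other hand, $T$ commutes with this exchange. Lemma \ref{lem:iter} with $u=\gamma/\|\gamma\|_p$ therefore gives a positive solution $\widetilde Q$ which is invariant under it. It is not a minimizer, so $\|\widetilde Q\|_p^q>S=\|Q\|_p^q$. By \eqref{eq:Poh}, $\|\widetilde Q\|_2>\|Q\|_2$. This completes the proof of Theorem \ref{thm:counter}. \qed

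\begin{thebibliography}{99}

\bibitem{AhlDay} R. Ahlswede and D. E. Daykin, \emph{An inequality for the weights of two families of sets, their unions and intersections}, Z. Wahrsch. Verw. Gebiete, 43 (1978), pp. 183--185.

\bibitem{BerNir} H. Berestycki and L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat., 22 (1991), pp. 1--37.

\bibitem{BraLie} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal., 22 (1976), pp. 366--389.

\bibitem{Cof} C. V. Coffman, \emph{Uniqueness of the ground state solution for $\Delta u-u+u^3=0$ and a variational characterization of other solutions}, Arch. Rational Mech. Anal., 46 (1972), pp. 81--95.

\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, \emph{Correlation inequalities on some partially ordered sets}, Comm. Math. Phys., 22 (1971), pp. 89--103.

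\bibitem{Fra} R. L. Frank, \emph{A simple proof of Hardy-Lieb-Thirring inequalities}, Comm. Math. Phys., 290 (2009), pp. 789--800.

\bibitem{FLS} R. L. Frank, E. Lenzmann and L. Silvestre, \emph{Uniqueness of radial solutions for the fractional Laplacian}, Comm. Pure Appl. Math., 69 (2016), pp. 1671--1726.

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys., 68 (1979), pp. 209--243.

\bibitem{GRS} F. Guerra, L. Rosen and B. Simon, \emph{The $P(\phi)_2$ Euclidean quantum field theory as classical statistical mechanics}, Ann. of Math., 101 (1975), pp. 111--259.

\bibitem{GWZ} Y. Guo, S. Wu and H. Zhang, \emph{Uniqueness and nondegeneracy of ground states for critical-Hardy fractional equations}, arXiv:2611.13674.

\bibitem{HerPit} I. Herbst and L. Pitt, \emph{Diffusion equation techniques in stochastic monotonicity and positive correlations}, Probab. Theory Related Fields, 87 (1991), pp. 275--312.

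\bibitem{HofLap} T. Hoffmann-Ostenhof and A. Laptev, \emph{Hardy inequalities with homogeneous weights}, J. Funct. Anal., 268 (2015), pp. 3278--3289.

\bibitem{KarRin} S. Karlin and Y. Rinott, \emph{Classes of orderings of measures and related correlation inequalities. I. Multivariate totally positive distributions}, J. Multivariate Anal., 10 (1980), pp. 467--498.

\bibitem{Kat} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{Kwo} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal., 105 (1989), pp. 243--266.

\bibitem{LSZ} T. Liu, X. Sun and W. Zou, \emph{Uniqueness and qualitative properties of bound states for the nonlinear Schr\"odinger equation with inverse-square potential}, arXiv:2612.38813.

\bibitem{ManSan} G. Mancini and K. Sandeep, \emph{On a semilinear elliptic equation in $\mathbb H^n$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5), 7 (2008), pp. 635--671.

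\bibitem{McLSer} K. McLeod and J. Serrin, \emph{Uniqueness of positive radial solutions of $\Delta u+f(u)=0$ in $\R^n$}, Arch. Rational Mech. Anal., 99 (1987), pp. 115--145.

\bibitem{MNN} D. Mukherjee, P. T. Nam and P.-T. Nguyen, \emph{Uniqueness of ground state and minimal-mass blow-up solutions for focusing NLS with Hardy potential}, J. Funct. Anal., 281 (2021), 109092; arXiv:1907.06964.

\bibitem{Nac} \c{S}. Nacu, \emph{Glauber dynamics on the cycle is monotone}, Probab. Theory Related Fields, 127 (2003), pp. 177--185.

\bibitem{Ouh} E. M. Ouhabaz, \emph{Invariance of closed convex sets and domination criteria for semigroups}, Potential Anal., 5 (1996), pp. 611--625.

\bibitem{ShiWat} N. Shioji and K. Watanabe, \emph{A generalized Poho\v{z}aev identity and uniqueness of positive radial solutions of $\Delta u+g(r)u+h(r)u^p=0$}, J. Differential Equations, 255 (2013), pp. 4448--4475.

\bibitem{Ter} S. Terracini, \emph{On positive entire solutions to a class of equations with a singular coefficient and critical exponent}, Adv. Differential Equations, 1 (1996), pp. 241--264.

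\bibitem{XZZ} J. Xia, C. Zhang and X. Zhang, \emph{Positive solutions to the nonlinear Choquard equation: symmetry, uniqueness, and nondegeneracy}, arXiv:2611.05138.

\bibitem{YZZ} K. Yang, C. Zeng and X. Zhang, \emph{The uniqueness of the ground state and the dynamics of nonlinear Schr\"odinger equation with inverse square potential}, arXiv:2603.10338.

\end{thebibliography}

\end{document}
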